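\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Normed tangent cones of $CD(K,N)$ spaces]
{Normed spaces as weak tangents of $CD(K,N)$ spaces with nonbranching
tangent cones of dimension less than five}
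\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $CD(K,N)$ space whose tangent cones are nonbranching and have
Hausdorff dimension less than five has a normed tangent cone at almost every
point. The parameter $N$ is any finite number. We assume no uniqueness of
tangents, no density bounds and no regularity of the infinitesimal norms.
The main step turns an umbilic point of the dual unit sphere, in a weak sense,
into a flow of isometries of a tangent cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rajala \cite{R} showed that the curvature-dimension condition $CD(K,N)$ of
Sturm \cite{S}, see also Lott and Villani \cite{LV}, implies a local
Poincar\'e inequality. By Cheeger's theorem \cite{C} these spaces therefore
carry a first order calculus. It is natural to expect that this calculus comes
from an infinitesimally normed geometry. Whether it does, and more strongly
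whether $CD(K,N)$ spaces are rectifiable, is one of the main open problems of
the theory, see \cite{MMR,MR}.

For infinitesimally Hilbertian spaces, Gigli, Mondino and Rajala \cite{GMR}
found a Euclidean tangent cone at almost every point, and Mondino and Naber
\cite{MN} then proved rectifiability. Both proofs use Gigli's splitting theorem
\cite{G}. In Finsler geometry a line gives in general only a diffeomorphic and
measure preserving splitting \cite{O}, so other hypotheses have been used.
Magnabosco, Mondino and Rossi \cite{MMR} and Magnabosco and Rossi \cite{MR}
obtain rectifiability from density bounds and uniqueness of tangents, which
force the tangents to be Carnot groups. Li \cite{L} treats the noncollapsed
case. Busemann-type conditions are studied in \cite{FT,HY}.

We prove a counterpart of the theorem of \cite{GMR} in low dimensions which
uses none of these hypotheses.

\begin{theorem}\label{thm:main}
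Let $(X,d,m)$ be a $CD(K,N)$ space with $K\in\R$ and $N\in(1,\infty)$.
Suppose that at $m$-almost every point all the tangent cones are nonbranching
and have zero $5$-dimensional Hausdorff measure. Then at $m$-almost every point
some tangent cone is a finite dimensional normed space with a Lebesgue measure.
\end{theorem}

The dimension hypothesis is automatic when $N<5$, but it does not restrict $N$.
For example, the theorem excludes fractional dimensions below five.

\begin{corollary}\label{cor:integer}
Let $X$ be an Ahlfors $Q$-regular $CD(K,N)$ space whose tangent cones at almost
every point are nonbranching. If $Q<5$, then $Q$ is an integer.
\end{corollary}

Blowing up Cheeger's charts repeatedly produces a tangent cone with a
\emph{global chart}. This is a submetry $\varphi$ onto a normed space with
respect to which every Lipschitz function is differentiable almost everywhere.
The problem is to show that $\varphi$ is injective.

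\begin{theorem}\label{thm:rigid}
Let $Y$ be a nonbranching $CD(0,N)$ space with a global chart
$\varphi\colon Y\to(\R^k,\|\cdot\|)$. If $k\le3$, or if $\Hm^{k+1}(Y)=0$, then
$\varphi$ is an isometry and sends $m$ to a Lebesgue measure.
\end{theorem}

The measure contraction property is not enough for these results. The
Heisenberg group is nonbranching, has dimension four, has a global chart onto
$\R^2$ and satisfies $MCP(0,5)$ \cite{J}.

We replace the splitting theorem by the following statement, which holds for
every $k$. A unit vector is called \emph{round} if the dual unit ball has flat
caps of bounded eccentricity whose normals converge to it, see
Definition~\ref{def:round}.

\begin{theorem}\label{thm:flow}
Let $Y$ be a nonbranching $CD(0,N)$ space with a global chart $\varphi$, and let
$v$ be a round vector. Then $Y$ has a one-parameter group of measure preserving
isometries $\Psi_t$ with $\varphi\circ\Psi_t=\varphi+tv$.
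\end{theorem}

The norm may have zero curvature almost everywhere, so we cannot linearize it
and argue with a Bochner formula. We use instead the needle decomposition of
Klartag \cite{K} and of Cavalletti and Mondino \cite{CM1,CM2}. When $k=3$, round
vectors exist for the topological reason that gives a smooth convex surface an
umbilic point. The closest earlier argument is that of Magnabosco and Rossi
\cite{MR} for Carnot groups. It also examines the dual norm near a well chosen
covector and uses quotients by one-parameter groups. Here no group is given and
the isometries have to be constructed.

Theorem \ref{thm:main} does not solve the rectifiability problem. It assumes
nonbranching, it bounds the dimension, and it describes only one tangent cone at
each point. The last two restrictions correspond to the following questions.

\begin{question}
Does Theorem \ref{thm:rigid} hold for every $k$, with no bound on the Hausdorff
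dimension?
\end{question}

\begin{question}
Can the dimension of the Cheeger charts of a $CD(K,N)$ space increase under
blow-up at the points of a set of positive measure?
\end{question}

Section \ref{sec:prelim} states the known results that we use.
Theorem \ref{thm:flow} is proved in Section \ref{sec:flow},
Theorem \ref{thm:rigid} in Section \ref{sec:rigid}, and
Theorem \ref{thm:main} in Section \ref{sec:tangent}.

\section{Preliminaries}\label{sec:prelim}

Our spaces are proper and geodesic, and their measures are positive and finite
on balls. A space is \emph{nonbranching} if $y=y'$ whenever some point is a
midpoint both of $x,y$ and of $x,y'$. We write
$\Lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. Given a norm $\|\cdot\|$ on
$\R^k$, we denote the dual norm by $\|\cdot\|_*$, its closed unit ball by $B^*$,
and the pairing by $p\cdot v$.

\subsection{Ricci curvature bounds and the Poincar\'e inequality}

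For $\mu=\rho m+\mu^s$ with $\mu^s\perp m$ let
$\E_N(\mu)=-\int\rho^{1-1/N}dm$. A space is $CD(0,N)$ if any two compactly
supported probability measures are joined by a $W_2$-geodesic $(\mu_t)$ with
\begin{equation}\label{eq:CD}
 \E_{N'}(\mu_t)\le(1-t)\E_{N'}(\mu_0)+t\E_{N'}(\mu_1)
 \qquad\text{for all }t\in[0,1],\ N'\ge N.
\end{equation}
On measures supported in a fixed compact set $\E_{N'}$ is weakly lower
semicontinuous, so it is equivalent to ask this only for absolutely continuous
endpoints. We refer to \cite{S} for $K\ne0$.

Let $Y$ be a $CD(0,N)$ space. It is doubling with constant $2^N$ \cite{S} and
has a weak $(1,1)$-Poincar\'e inequality with constants depending only on $N$
\cite[Theorem 1.1]{R}. Moreover, the normalized restrictions of $m$ to two balls
are joined by a $W_2$-geodesic with bounded densities \cite[Theorem 1.3]{R}.
Integrating along it and shrinking the balls, we see that
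\begin{equation}\label{eq:StoL}
 \text{a Lipschitz function with $\Lip f\le L$ almost everywhere is $L$-Lipschitz.}
\end{equation}

For an open set $W$ let $|Df|(W)$ be the infimum of
$\liminf_n\int_W\Lip f_n\,dm$ over locally Lipschitz functions $f_n\to f$ in
$L^1_{loc}(W)$. When locally finite, this extends to a Borel measure, and it
obeys the usual estimates for sums, products and Lipschitz compositions
\cite{M}. We use two standard consequences of doubling and the Poincar\'e
inequality.
\begin{enumerate}[(P1)]
\item A uniformly bounded sequence of Lipschitz functions $f_n$, with $\Lip f_n$
bounded in $L^1_{loc}$, has a subsequence converging in $L^1_{loc}$.
\item If $f$ is continuous and $|Df|(W)\le Cm(\overline W)$ for all open balls
$W$, then $f$ is Lipschitz with a constant depending only on $C$ and $N$.
\end{enumerate}

\subsection{Tangent cones and differentiability}

By $\Tan(X,x)$ we mean the set of pointed measured Gromov--Hausdorff limits of
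$(X,d/r,m,x)$ along sequences $r\to0$, with normalized measures. If $X$ is
$CD(K,N)$, this set is nonempty and consists of $CD(0,N)$ spaces.

\begin{theorem}[\cite{GMR}]\label{thm:GMR}
Let $X$ be $CD(K,N)$. For $m$-almost every $x$, every $Y\in\Tan(X,x)$ and every
$y\in Y$ we have $\Tan(Y,y)\subset\Tan(X,x)$.
\end{theorem}

A function $f$ is \emph{differentiable} at $x$ with respect to a Lipschitz map
$\varphi\colon Y\to\R^k$ if there is a unique covector $Df(x)$ with
\[
 f(y)-f(x)=Df(x)\cdot(\varphi(y)-\varphi(x))+o(d(x,y)).
\]
The map $\varphi$ is a \emph{submetry} onto $(\R^k,\|\cdot\|)$ if it is
$1$-Lipschitz and for all $x\in Y$ and $\xi\in\R^k$ there is $y\in Y$ with
\begin{equation}\label{eq:lift}
 \varphi(y)=\varphi(x)+\xi,\qquad d(x,y)=\|\xi\|.
\end{equation}

\begin{theorem}[\cite{C,CKS}]\label{thm:CKS}
A doubling space $Y$ with a Poincar\'e inequality is covered, up to a null set,
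by countably many Borel sets $U$ of positive measure with Lipschitz maps
$\psi\colon Y\to\R^{n(U)}$, such that every Lipschitz function is differentiable
with respect to $\psi$ almost everywhere in $U$. At almost every point of $U$,
every tangent cone has a submetry onto a normed space of dimension $n(U)$.
\end{theorem}

\begin{definition}
A submetry $\varphi\colon Y\to(\R^k,\|\cdot\|)$ is a \emph{global chart} if
every Lipschitz function is differentiable with respect to $\varphi$ almost
everywhere. We allow $k=0$.
\end{definition}

By \eqref{eq:lift} we then have $\Lip f=\|Df\|_*$ at the points of
differentiability. Considering density points shows that $Df=0$ almost
everywhere on $\{f=0\}$.

\subsection{Needle decompositions}

For a $1$-Lipschitz function $u$, call $x$ and $y$ \emph{related} if
$|u(x)-u(y)|=d(x,y)$. The \emph{transport set} $T$ consists of the points that
are related to some other point.

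\begin{theorem}[{\cite{CM1}, \cite[Section 3]{CM2}}]\label{thm:needles}
Let $Y$ be a nonbranching $CD(0,N)$ space and let $u$ be $1$-Lipschitz. After
removing a null set, $T$ is measurably partitioned into unit speed geodesics
$\gamma_\alpha\colon I_\alpha\to Y$, called rays, with $u(\gamma_\alpha(s))=s$,
and related points lie on the same ray. Moreover
\[
 m|_T=\int(\gamma_\alpha)_\#(\varrho_\alpha\Leb^1|_{I_\alpha})\,d\mathfrak q(\alpha)
\]
for a measure $\mathfrak q$, where $\varrho_\alpha^{1/(N-1)}$ is positive and
concave in the interior of $I_\alpha$ for $\mathfrak q$-almost every $\alpha$.
\end{theorem}

\section{Construction of isometric flows}\label{sec:flow}

In this section $Y$ is a nonbranching $CD(0,N)$ space with a global chart
$\varphi$. The translations of $\R^k$ lift to measure preserving homeomorphisms
of $Y$. Once such a lift is known to be Lipschitz, the chain rule shows that it
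does not increase distances.

To get the Lipschitz bound we make a small dent in a linear function of
$\varphi$ and project the result onto the $1$-Lipschitz functions. The
projection spreads the dent along the flow. The curvature bound keeps the
differential of the projection, on average, in a cap of $B^*$. If the cap has
bounded eccentricity, this bounds the total variation of the transported dent.

\subsection{Lifting the translations}

\begin{lemma}\label{lma:lifts}
The norm $\|\cdot\|$ is strictly convex. The point $y=\Phi_\xi(x)$ in
\eqref{eq:lift} is unique and depends continuously on $(\xi,x)$. For every $\xi$
the maps $\Phi_{t\xi}$, $t\in\R$, form a group of measure preserving
homeomorphisms.
\end{lemma}

\begin{proof}
Let $x^-$ be a point given by \eqref{eq:lift} for $-\xi$. Since $\varphi$ is
$1$-Lipschitz, $x$ is a midpoint of $x^-$ and any $y$ satisfying
\eqref{eq:lift}. So $y$ is unique. Continuity follows from uniqueness and
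properness. Uniqueness also gives $\Phi_{-\xi}=\Phi_\xi^{-1}$ and
$\Phi_{s\xi}\Phi_{t\xi}=\Phi_{(s+t)\xi}$ for $s,t\ge0$, hence the group law.
If $\|\xi\|=\|\eta\|=\frac12\|\xi+\eta\|$, then $x$ is a midpoint of
$\Phi_{-\xi}x$ and each of $\Phi_\xi x$, $\Phi_\eta x$. Thus $\xi=\eta$, and the
norm is strictly convex. Consequently, if $\|v\|=\|p\|_*=p\cdot v=1$, then
\begin{equation}\label{eq:calibrated}
 d(x,y)\le p\cdot(\varphi(y)-\varphi(x))
 \quad\Longrightarrow\quad y=\Phi_{d(x,y)v}(x).
\end{equation}

Fix such $v$ and $p$, a compact set $E$ with $m(E)>0$, and $0<t<L$. Put
$\mu_0=m|_E/m(E)$ and $\mu_1=(\Phi_{Lv})_\#\mu_0$. Then $W_2(\mu_0,\mu_1)\le L$,
while $p\cdot(\varphi(y)-\varphi(x))$ has mean $L$ under every coupling. So an
optimal coupling is concentrated on the pairs with
$d(x,y)=p\cdot(\varphi(y)-\varphi(x))=L$. By \eqref{eq:calibrated} the only
geodesic from $\mu_0$ to $\mu_1$ is $\mu_s=(\Phi_{sLv})_\#\mu_0$. H\"older's
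inequality and \eqref{eq:CD} give
\[
 m(\Phi_{tv}E)^{1/N}\ge-\E_N(\mu_{t/L})\ge(1-t/L)\,m(E)^{1/N}.
\]
Let $L\to\infty$, and then apply the same argument to $-v$.
\end{proof}

For a Lipschitz function $f$ and a vector $v$ it follows that
\begin{equation}\label{eq:FTC}
 f\circ\Phi_{tv}-f=\int_0^t(Df\cdot v)\circ\Phi_{sv}\,ds
 \qquad\text{almost everywhere.}
\end{equation}
We say that $f$ \emph{decays} if $|f|+\Lip f\le Ce^{-c\,d(o,\cdot)}$ for some
point $o$ and some $c,C>0$. As the volume growth is polynomial, we may then
integrate \eqref{eq:FTC} and obtain
\begin{equation}\label{eq:divfree}
 \int_YDf\cdot v\,dm=0.
\end{equation}

\subsection{An inequality for Kantorovich potentials}

This is the step that needs more than measure contraction.

\begin{lemma}\label{lma:slope}
Let $a$ be a decaying Lipschitz function, and let $u$ maximize $\int au\,dm$
among $1$-Lipschitz functions. Then $a^-m$ and $a^+m$ have a coupling
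concentrated on $\{u(y)-u(x)=d(x,y)\}$, and $a=0$ almost everywhere outside the
transport set $T$ of $u$. The velocity of the rays,
$V(\gamma_\alpha(s))=(\varphi\circ\gamma_\alpha)'(s)$, satisfies $\|V\|\le1$ and
$Du\cdot V=1$ almost everywhere in $T$, and
\[
 \int_TDa\cdot V\,dm\ge0.
\]
\end{lemma}

\begin{proof}
Adding constants to $u$ shows that $\int a\,dm=0$. The coupling exists by
Kantorovich--Rubinstein duality. Its marginals are mutually singular, so it does
not charge the diagonal and both marginals are concentrated on $T$. For every
Lipschitz $f$, Theorem \ref{thm:needles} gives
$(f\circ\gamma_\alpha)'=(Df\cdot V)\circ\gamma_\alpha$ almost everywhere on
almost every ray. In particular $Du\cdot V=1$. It remains to prove
$\int_Ib'\varrho\ge0$ for almost every $\alpha$, where $I=I_\alpha$,
$\varrho=\varrho_\alpha$ and $b=a\circ\gamma_\alpha$.

The coupling moves mass only forward along the rays. Hence, on almost every
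ray, the function
\[
 J(s)=-\int_{\inf I}^sb\varrho
\]
is nonnegative and tends to zero at both ends of $I$. The same is true of
$\kappa=J/\varrho$. Indeed, by concavity $\varrho$ is bounded away from zero
near an infinite end. Near a finite end it is either bounded away from zero or
decreases towards that end. In the last case $\kappa$ is at most $\sup|b|$ times
the distance to the end.

Thus there are points $s_0<s_1$, arbitrarily close to the two ends, at which
$\varrho$ is differentiable and $\kappa'(s_0)\ge0\ge\kappa'(s_1)$. The function
$\lambda=(\log\varrho)'$ is nonincreasing. We have
$b'\varrho=(b\varrho)'+J'\lambda$ and $b\varrho+J\lambda=-\varrho\kappa'$.
Therefore
\[
 \int_{s_0}^{s_1}b'\varrho
 =(\varrho\kappa')(s_0)-(\varrho\kappa')(s_1)-\int_{s_0}^{s_1}J\,d\lambda\ge0.
\]
Since $b'\varrho$ is integrable on almost every ray, the claim follows.
\end{proof}

\subsection{Round vectors}

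\begin{definition}\label{def:round}
A unit vector $v$ is \emph{round} if there are a constant $A$, unit vectors
$v_i\to v$, covectors $p_i\in B^*$, and numbers $\eps_i\in(0,1]$ and $h_i>0$
with $h_i/\eps_i\to0$, such that
\begin{enumerate}[(R1)]
\item $p_i\cdot v_i\ge1-h_i$, and $\|p_i+q\|_*-(p_i+q)\cdot v_i\le Ah_i$
whenever $\|q\|_*\le3\eps_i$;
\item $\|q-p_i\|_*\le A\eps_i\bigl(1+(1-q\cdot v_i)/h_i\bigr)$ for all
$q\in B^*$;
\item either $\eps_i\to0$, or $(v_i,p_i,\eps_i)$ does not depend on $i$.
\end{enumerate}
\end{definition}

Roughly speaking, the cap of $B^*$ with normal $v_i$ and height $h_i$ has width
comparable to $\eps_i$ in all tangential directions. No particular order of
contact, such as $h_i\approx\eps_i^2$, is required. If $v$ is round, so is $-v$.

\begin{lemma}\label{lma:umbilic}
Every strictly convex norm on $\R^k$, $1\le k\le3$, has a round vector.
\end{lemma}

\begin{proof}
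Suppose first that $\partial B^*$ contains a relatively open piece of a
hyperplane $\{q\cdot v=1\}$, as it does when $k=1$. Take $p$ in this piece. For
small $\eps$ we have $\|p+q\|_*=(p+q)\cdot v$ whenever $\|q\|_*\le3\eps$. The
constant sequence $(v,p,\eps)$ works, with $h_i=1/i$ and $A=2/\eps$.

Now suppose there is no such piece. For unit vectors $v$ and $0<h\le\frac12$
consider the slices
\[
 \Sigma(v,h)=\{q\in B^*:q\cdot v=1-h\}.
\]
They are $(k-1)$-dimensional convex bodies depending continuously on $v$. If
$k=2$, choose $v_h$ arbitrarily. If $k=3$, fix a Euclidean structure and
consider the covariance matrix of the uniform measure on $\Sigma(v,h)$. If its
two positive eigenvalues were distinct for every $v$, the major axis would
define a continuous field of tangent lines on the $2$-sphere. No such field
exists, so we can choose $v_h$ for which the eigenvalues agree. For a planar
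convex body with this property, the ratio of the outer and inner radii about the
centroid is bounded by an absolute constant.

In both cases let $p_h$ be the centroid of $\Sigma_h=\Sigma(v_h,h)$. We have
found $r_h\in(0,1]$ and a constant $C$ depending only on the norm such that
\[
 \{p_h+q':q'\cdot v_h=0,\ \|q'\|_*\le r_h\}\subset\Sigma_h
 \subset\{q:\|q-p_h\|_*\le Cr_h\}.
\]
Here $r_h\to0$ as $h\to0$, since otherwise a limit of the slices would be a flat
piece of $\partial B^*$. Pick $q_h\in B^*$ with $q_h\cdot v_h=1$. By strict
convexity the dual norm is $C^1$ away from the origin, with gradient $v_h$ at
$q_h$. So for fixed $L$, and for $q'\cdot v_h=0$ and $\|q'\|_*\le Lh$, we have
$\|(1-h)q_h+q'\|_*\le1-h+o(h)$. Thus $\diam\Sigma_h\ge2Lh$ for small $h$, and
hence $h/r_h\to0$. Put $\eps_h=r_h/18$.

To check (R1), let $\|q\|_*\le3\eps_h$ and write $q=\lambda p_h+q'$ with
$q'\cdot v_h=0$. Then $|\lambda|\le\frac12$ and $\|q'\|_*\le r_h/2$. So
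$p_h+q\in(1+\lambda)\Sigma_h$, which gives
$\|p_h+q\|_*-(p_h+q)\cdot v_h\le2h$.

To check (R2), let $q\in B^*$ and $\delta=1-q\cdot v_h$. If $\delta\le h$, the
point $\frac{1-h}{1-\delta}q\in\Sigma_h$ is within $2h$ of $q$. So
$\|q-p_h\|_*\le C'r_h$ for small $h$. This applies in particular to $q_h$. If
$\delta>h$, then $q_h+\frac h\delta(q-q_h)\in\Sigma_h$, and so
$\|q-q_h\|_*\le2C'r_h\delta/h$. It remains to take a sequence $h_i\to0$ along
which $v_{h_i}$ converges.
\end{proof}

\subsection{Projecting onto the Lipschitz functions}

Fix a round vector $v$. Passing to a subsequence we may assume $p_i\to p$, so
that $\|p\|_*=p\cdot v=1$. Write $\Psi_t=\Phi_{tv}$ and $\ell=p\cdot\varphi$.
Then $\ell$ is $1$-Lipschitz and $\ell\circ\Psi_t=\ell+t$. We call the orbits of
$\Psi$ \emph{lines}. The map $(z,t)\mapsto\Psi_tz$ is a homeomorphism from
$\{\ell=0\}\times\R$ to $Y$. Since $m$ is invariant, in these coordinates
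\begin{equation}\label{eq:product}
 m=\nu\otimes\Leb^1
\end{equation}
for a measure $\nu$ on the set of lines.

\begin{proposition}\label{prop:BV}
Let $r>0$, let $S\subset Y$ be compact and nonempty, and put
$\omega=\exp(-\dist(\cdot,S)/r)$. For every $1$-Lipschitz function
$g\colon Y\to[-r,0]$ there is a Borel function $G\colon Y\to[-r,0]$ with the
following properties.
\begin{enumerate}[\upshape(i)]
\item $|DG|(W)\le(1+A+A^2)\int_Y\omega\,dm$ for every open set $W\subset S$.
\item On almost every line $G$ is, up to a null set, nonincreasing, and constant
on each interval which misses $\spt g$.
\item On almost every line the integral of $\omega(g-G)$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The $1$-Lipschitz functions form a closed convex subset of $L^2(\omega m)$. Let
$u_i$ be the point of this set nearest to
\[
 w_i=p_i\cdot\varphi+\eps_ig.
\]
The function $w_i$ lies between the $1$-Lipschitz functions
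$p_i\cdot\varphi-\eps_ir$ and $p_i\cdot\varphi$. By truncation so does $u_i$.
Hence $u_i=p_i\cdot\varphi+\eps_iG_i$ with $-r\le G_i\le0$.

The variational inequality for the projection says that $u_i$ maximizes
$\int a_iu\,dm$ among $1$-Lipschitz $u$, where $a_i=\omega(w_i-u_i)$. The
function $a_i$ decays, and
\[
 Da_i=\omega(p_i+q_i-Du_i),\qquad q_i=\eps_iDg+(w_i-u_i)D\log\omega,
 \qquad\|q_i\|_*\le2\eps_i.
\]
Let $T_i$ and $V_i$ be given by Lemma \ref{lma:slope}. Almost everywhere outside
$T_i$ we have $a_i=0$, hence $Da_i=0$ and $DG_i=Dg$. The lemma and
\eqref{eq:divfree} therefore give
\begin{equation}\label{eq:tested}
 \int_{T_i}\omega\,(p_i+q_i-Du_i)\cdot(V_i-v_i)\,dm\ge0.
\end{equation}
At a point of $T_i$ choose $n\in B^*$ with $n\cdot(V_i-v_i)=\|V_i-v_i\|$. Since
$\|V_i\|\le1$, condition (R1) yields
\[
 (p_i+q_i)\cdot(V_i-v_i)+\eps_i\|V_i-v_i\|
 =(p_i+q_i+\eps_in)\cdot(V_i-v_i)\le Ah_i.
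\]
Inserting this and $Du_i\cdot V_i=1$ into \eqref{eq:tested}, we get the key
estimate
\begin{equation}\label{eq:key}
 \int_{T_i}\omega\,\bigl((1-Du_i\cdot v_i)+\eps_i\|V_i-v_i\|\bigr)\,dm
 \le Ah_i\int_Y\omega\,dm.
\end{equation}
Both terms on the left are nonnegative.

Apply (R2) to $Du_i=p_i+\eps_iDG_i\in B^*$. Together with \eqref{eq:key} it gives
\[
 \int_Y\omega\|DG_i\|_*\,dm\le(1+A+A^2)\int_Y\omega\,dm.
\]
By (P1) a subsequence of $G_i$ converges in $L^1_{loc}$ and almost everywhere
to a function $G$. It satisfies (i), because $\omega=1$ on $S$.

Next, $\eps_iDG_i\cdot v_i=(1-p_i\cdot v_i)-(1-Du_i\cdot v_i)$. Hence
$DG_i\cdot v_i\le h_i/\eps_i\to0$ almost everywhere, and by \eqref{eq:key}
\[
 \int_{Y\setminus\spt g}\omega\,|DG_i\cdot v_i|\,dm
 \le(1+A)\frac{h_i}{\eps_i}\int_Y\omega\,dm\to0.
\]
Fix $t>0$. The maps $\Phi_{tv_i}$ preserve $m$ and converge locally uniformly to
$\Psi_t$, so $G_i\circ\Phi_{tv_i}\to G\circ\Psi_t$ in $L^1_{loc}$. Now
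\eqref{eq:FTC} shows that $G(\Psi_ty)\le G(y)$ for almost every $y$, with
equality if the segment $\Psi_{[0,t]}y$ misses $\spt g$. Fubini's theorem
gives (ii).

For (iii), Lemma \ref{lma:slope} provides couplings $\pi_i$ of
$\omega(g-G_i)^-m$ and $\omega(g-G_i)^+m$ concentrated on pairs with
\[
 d(x,y)=u_i(y)-u_i(x)\le p_i\cdot(\varphi(y)-\varphi(x))+\eps_ir.
\]
Suppose $\eps_i\to0$. The marginals converge in total variation, so a
subsequence of $\pi_i$ converges weakly to a coupling $\pi$ of
$\omega(g-G)^-m$ and $\omega(g-G)^+m$. It is concentrated on
$\{d(x,y)\le\ell(y)-\ell(x)\}$. By \eqref{eq:calibrated} it moves mass only
along lines.

In the other case of (R3), the objects $u_i$, $T_i$, $V_i$, $G_i=G$ and
$\pi_i=\pi$ can be taken independent of $i$. Letting $h_i\to0$ in \eqref{eq:key}
gives $V_i=v$ almost everywhere in $T_i$. So almost every ray is contained in a
line, and again $\pi$ moves mass only along lines.

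In both cases $\int_E\omega(g-G)\,dm=0$ for every Borel set $E$ which is a union
of lines. This is (iii).
\end{proof}

\subsection{From bounded variation to isometries}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Fix $t>0$ and a $1$-Lipschitz function $f$. The function $F=f\circ\Psi_{-t}$ is
continuous. We claim that for every open ball $W$
\begin{equation}\label{eq:claim}
 |DF|(W)\le Cm(\overline W).
\end{equation}
Here and below $C$ depends only on $A$.

Let $0<r<t/4$. For every $j\in\Z$ such that $W_j=W\cap\{|\ell-jr|<r\}$ is
nonempty, define
\begin{align*}
 E_j&=\{x\in\Psi_{-t}\overline{W_j}:\dist(f(x),12r\Z)\le r\},\\
 g_j&=-(r-\dist(\cdot,E_j))^+,\\
 S_j&=\overline{W_j}\cup\{x:\dist(x,\Psi_{-t}\overline{W_j})\le r\},
\end{align*}
with $g_j=0$ if $E_j$ is empty. Let $\omega_j$ and $G_j$ be given by
Proposition \ref{prop:BV} for $S_j$ and $g_j$. The set $S_j$ lies in the union
of the slabs $\{|\ell-jr|\le r\}$ and $\{|\ell-jr+t|\le2r\}$. So the integral of
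$\omega_j$ over any line is at most $10r$. The support of $g_j$ lies in $S_j$
and in the second slab, which every line leaves before it reaches $W_j$.

For almost every $y\in W_j$ we have
\begin{equation}\label{eq:separate}
 \begin{aligned}
 G_j(y)&\le-r/10&&\text{if }\dist(F(y),12r\Z)\le r,\\
 G_j(y)&=0&&\text{if }\dist(F(y),12r\Z)>5r.
 \end{aligned}
\end{equation}
To see this, put $x=\Psi_{-t}y$ and integrate over the line through $y$. In the
first case $x\in E_j$, so $\int\omega_jg_j\le-r^2$. By (ii) the value $G_j(y)$
is the essential minimum of $G_j$ on the line. Thus (iii) gives
$10r\,G_j(y)\le\int\omega_jG_j\le-r^2$. In the second case $g_j$ vanishes on the
line. Otherwise some point of the line would be within $r$ of $E_j$, hence
within $3r$ of $x$, and $f(x)$ would be within $5r$ of $12r\Z$. So $G_j\le0$ and
(iii) force $G_j=0$ on the line.

We now use $G_j$ to approximate $F$. Put $\theta_j=\min\{1,-10G_j/r\}$ and
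define on $W_j$
\[
 F_j=12rn+6r\operatorname{sign}(F-12rn)(1-\theta_j)
 \qquad\text{where }|F-12rn|\le6r,\ n\in\Z.
\]
Then $|F_j-F|\le6r$. By \eqref{eq:separate} the definition is consistent, and
\[
 F_j=12rn\pm6r(1-\theta_j)\qquad\text{almost everywhere on }
 W_j\cap\{-r<\pm(F-12rn)<7r\}.
\]
These sets cover $W_j$, and they are open because $F$ is continuous. Therefore
\[
 |DF_j|(W_j)\le60|DG_j|(W_j)\le C\int_Y\omega_j\,dm.
\]

Take a Lipschitz function $\zeta\ge0$ with compact support in $(-1,1)$ and
$\sum_j\zeta(\cdot-j)=1$. Put $\zeta_j=\zeta(\ell/r-j)$ and
$F^r=\sum_j\zeta_jF_j$ on $W$. Locally $F^r$ has the form $F_j$ or
$F_j+\zeta_{j+1}(F_{j+1}-F_j)$, where $|F_{j+1}-F_j|\le12r$. Hence
$|F^r-F|\le6r$ and
\[
 |DF^r|(W)\le Cm(W)+C\sum_j\int_Y\omega_j\,dm.
\]
Let $H=\overline W\cup\Psi_{-t}\overline W$. The distance to $S_j$ is bounded
below both by $\dist(\cdot,H)-r$ and by $\min\{|\ell-jr|,|\ell-jr+t|\}-2r$.
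Averaging the two bounds and summing over $j$, we get
$\sum_j\omega_j\le C\exp(-\dist(\cdot,H)/(2r))$. As $r\to0$ the integral of the
right-hand side tends to $Cm(H)\le2Cm(\overline W)$. Lower semicontinuity of the
total variation now proves \eqref{eq:claim}.

By (P2), $F$ is Lipschitz with a constant independent of $f$. Taking distance
functions for $f$, we conclude that $\Psi_{-t}$ is Lipschitz. Since
$\varphi\circ\Psi_{-t}=\varphi-tv$, it follows from the definition of the
differential that $DF(y)=Df(\Psi_{-t}y)$ whenever $f$ is differentiable at
$\Psi_{-t}y$. This holds for almost every $y$, so $F$ is $1$-Lipschitz by
\eqref{eq:StoL}. Hence $\Psi_{-t}$ is $1$-Lipschitz. The same argument for $-v$
shows that its inverse is $1$-Lipschitz.
\end{proof}

\section{Rigidity of global charts using the isometric flows}\label{sec:rigid}

We lower $k$ by dividing out the flow. Related quotient results are proved for
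compact groups in \cite{GKMS} and for Carnot groups in \cite{MR}.

\begin{lemma}\label{lma:quotient}
In the setting of Theorem \ref{thm:flow}, let $\bar Y$ be the set of lines, with
the distance $\bar d$ between lines and the measure $\nu$ of \eqref{eq:product}.
Then $\bar Y$ is a nonbranching $CD(0,N)$ space. The map
$\bar\varphi\colon\bar Y\to\R^k/\R v$ induced by $\varphi$ is a global chart for
the quotient norm.
\end{lemma}

\begin{proof}
The flow acts properly by isometries. So $\bar Y$ is proper and geodesic, and
for the projection $P\colon Y\to\bar Y$, any $x\in Y$ and any $\bar y\in\bar Y$,
there is a lift $y$ of $\bar y$ with $d(x,y)=\bar d(Px,\bar y)$. Lifting the
endpoints in this way from a lift of their midpoint shows that $\bar Y$ is
nonbranching. It also follows that $\bar\varphi$ is a submetry. If $\bar f$ is
Lipschitz and $f=\bar f\circ P$ is differentiable at $x$, then $Df(x)\cdot v=0$.
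The same lifts show that $\bar f$ is differentiable at $Px$ with respect to
$\bar\varphi$. Thus $\bar\varphi$ is a global chart.

Let $\bar\mu_0,\bar\mu_1$ be probability measures on $\bar Y$ with
$D=\diam(\spt\bar\mu_0\cup\spt\bar\mu_1)<\infty$. Lift an optimal coupling
measurably to a measure $\sigma$ on pairs $(x,y)$ with $\ell(x)=0$ and
$d(x,y)=\bar d(Px,Py)$. Let $\mu_0^L,\mu_1^L$ be the marginals of
$\frac1L\int_0^L(\Psi_s\times\Psi_s)_\#\sigma\,ds$. Then
$P_\#\mu_i^L=\bar\mu_i$ and $\mu_i^L\le L^{-1}\bar\mu_i\otimes\Leb^1$. Therefore
\[
 \E_{N'}(\mu_i^L)\le L^{1/N'}\E_{N'}(\bar\mu_i),\qquad i=0,1.
\]
Also $W_2(\mu_0^L,\mu_1^L)=W_2(\bar\mu_0,\bar\mu_1)$, so every optimal coupling
of $\mu_0^L$ and $\mu_1^L$ is concentrated on pairs with
$d(x,y)=\bar d(Px,Py)\le D$.

Let $(\mu_t^L)$ be a geodesic satisfying \eqref{eq:CD}. It is supported in
$\{-D\le\ell\le L+D\}$ and projects to a geodesic from $\bar\mu_0$ to
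$\bar\mu_1$. By H\"older's inequality on each line,
\[
 (L+2D)^{1/N'}\E_{N'}(P_\#\mu_t^L)\le\E_{N'}(\mu_t^L)
 \le L^{1/N'}\bigl((1-t)\E_{N'}(\bar\mu_0)+t\E_{N'}(\bar\mu_1)\bigr).
\]
The projected geodesics are supported in a fixed compact set, so they
subconverge as $L\to\infty$. By lower semicontinuity the limit satisfies
\eqref{eq:CD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
It suffices to show that $\varphi$ is injective. An injective submetry is an
isometry, and $\varphi_\#m$ is then translation invariant by
Lemma \ref{lma:lifts}.

For $k\le3$ we use induction. If $k=0$, every Lipschitz function has
$\Lip f=0$ almost everywhere, so $Y$ is a point by \eqref{eq:StoL}. If
$1\le k\le3$, Lemmas \ref{lma:lifts} and \ref{lma:umbilic} provide a round
vector. By Lemma \ref{lma:quotient} and the inductive hypothesis, $\bar\varphi$
is injective. So two points with the same image under $\varphi$ lie on the same
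line, and on a line $\varphi$ is injective.

Now let $k$ be arbitrary, and suppose that $\varphi(x)=\varphi(x')$ with
$D=d(x,x')>0$. The map $y\mapsto\Phi_{\eta-\varphi(y)}(y)$ is a continuous
retraction of $Y$ onto $\varphi^{-1}(\eta)$. Hence all the fibres are connected.
For $\|\xi\|<D/3$ the fibre over $\varphi(x)+\xi$ contains $\Phi_\xi x$ and
$\Phi_\xi x'$, whose distances from $x$ are less than $D/3$ and greater than
$2D/3$, respectively. Thus the image of the Lipschitz map $(\varphi,d(x,\cdot))$
contains $B(\varphi(x),D/3)\times(D/3,2D/3)$. It follows that $\Hm^{k+1}(Y)>0$.
\end{proof}

\section{Normed tangent cones of $CD(K,N)$ spaces}\label{sec:tangent}

As in \cite{GMR}, we use iterated tangents to reach a cone that cannot be
improved by a further blow-up.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a point $x$ at which the hypothesis and the conclusion of
Theorem \ref{thm:GMR} both hold. Let $k\ge0$ be the largest integer such that
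some $Y\in\Tan(X,x)$ has a submetry $\varphi$ onto a $k$-dimensional normed
space. Submetries are Lipschitz and onto, and $\Hm^5(Y)=0$, so $k\le4$. Fix such
a pair $(Y,\varphi)$.

We claim that $\varphi$ is a global chart. Let $(U,\psi)$ be one of the charts
of $Y$ in Theorem \ref{thm:CKS}, of dimension $n$. Some tangent cone of $Y$ has
a submetry onto an $n$-dimensional normed space. This cone belongs to
$\Tan(X,x)$, so $n\le k$. At almost every point of $U$ the map $\varphi$ has a
differential $\R^n\to\R^k$ with respect to $\psi$. This differential is onto,
since $\Lip(p\cdot\varphi)=\|p\|_*>0$ everywhere for every $p\ne0$. Hence it is
invertible. At such a point, differentiability with respect to $\psi$ implies
differentiability with respect to $\varphi$. This proves the claim.

The space $Y$ is nonbranching and $CD(0,N)$. Either $k\le3$, or $k=4$ and
$\Hm^{k+1}(Y)=0$. By Theorem \ref{thm:rigid}, $Y$ is a normed space with a
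Lebesgue measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integer}]
All the tangent cones are Ahlfors $Q$-regular, so they have Hausdorff dimension
$Q<5$. By Theorem \ref{thm:main} one of them is a normed space.
\end{proof}

\end{document}
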